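\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathcal Z}
\newcommand{\Zu}{\mathcal Z_{\mathrm u}}
\newcommand{\U}{\mathcal U}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\card}[1]{\lvert #1\rvert}

\title[Parity and indestructible ultrafilters]{Parity, density and Sacks indestructible ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E05, 03E35}
\keywords{Halpern--Läuchli, density zero ideal, ultrafilter, Sacks forcing, Walsh--Hadamard code}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodounský, Guzmán and Hrušák that the density zero ideal $\Z$ fails to be HL, and hence that only $\Z$-ultrafilters can be Sacks indestructible. The coloring is a parity check defined on the whole binary tree, and the only tool is the pigeonhole principle. The same proof works for the smaller ideal of sets of Banach density zero.
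\end{abstract}

\maketitle

\noindent
Adding a real always destroys some ultrafilter. The following question asks, in effect, whether it may consistently have to destroy them all.

\begin{question}[Miller~\cite{Miller-forcing}]
Can a Sacks indestructible ultrafilter be constructed in $\mathsf{ZFC}$ alone?
\end{question}

Chodounský, Guzmán and Hrušák~\cite{CGH} found a strong restriction on such ultrafilters. Once any real is added, the ground model sets of positive upper density no longer form a reaping family. Consequently every image of an indestructible ultrafilter contains a set of density zero. This note derives both the combinatorial and the forcing form of their theorem from one elementary lemma.

\section{Introduction and Notation}

We first fix the terminology, which follows~\cite{CGH}, and then describe the earlier arguments.

Subsets of $\omega$ are identified with elements of $2^\omega$. A set $A\subseteq\omega$ \emph{reaps} $X\subseteq\omega$ if $A\subseteq X$ or $A\cap X=\emptyset$, that is, if the function $X$ is constant on $A$. For an ideal $\mathcal I$ on $\omega$ we write $\mathcal I^+=\mathcal P(\omega)\setminus\mathcal I$. The \emph{density zero ideal} is
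\[
\Z=\Bigl\{A\subseteq\omega \Bigm| \lim_{n\to\infty}\card{A\cap[0,n)}/n=0\Bigr\}.
\]
It suffices to take the limit along powers of $2$, since there is one in each interval $[n,2n)$ with $n\geq1$. An ultrafilter $\U$ on $\omega$ is an \emph{$\mathcal I$-ultrafilter}~\cite{Baumgartner} if for each $f\colon\omega\to\omega$ some $A\in\U$ has $f[A]\in\mathcal I$.

For a tree $p\subseteq2^{<\omega}$, let $[p]$ be its set of infinite branches and let $p\rest A=\{s\in p\mid\card s\in A\}$. The \emph{Sacks forcing} $\mathbf S$ consists of the perfect trees. We use only that a perfect tree has infinitely many branches and that $\mathbf S$ adds a real. An ultrafilter $\U$ of the ground model $V$ is \emph{preserved} in an extension $W$ if it generates an ultrafilter there; equivalently, each subset of $\omega$ in $W$ is reaped by a member of $\U$. It is \emph{Sacks indestructible} if it is preserved in all $\mathbf S$-generic extensions.

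\begin{definition}[Yiparaki~\cite{Yiparaki}, see~\cite{CGH}]
We call $\mathcal R\subseteq[\omega]^\omega$ a \emph{Halpern--Läuchli family} if each coloring $c\colon2^{<\omega}\to2$ is constant on some set $p\rest A$ with $p\in\mathbf S$ and $A\in\mathcal R$. An ideal $\mathcal I$ is \emph{HL} if $\mathcal I^+$ is such a family.
\end{definition}

The proof in~\cite[Section~3]{CGH} that $\Z$ is not HL starts from an auxiliary slowly branching tree. Over each dyadic block of levels its branches are enumerated and colored so that every pattern of colors occurs exactly once, and the monochromatic levels of a subtree are then counted. To pass to the full binary tree and to extensions of the universe, that paper uses a characterization of Halpern--Läuchli families due to Eisworth, Miller~\cite{Miller-s} and Yiparaki~\cite{Yiparaki}, which it proves by forcing and fusion. The theorem sharpens the older fact that each new real destroys some ultrafilter~\cite[Theorem~6.2.2]{BJ}. The authors of~\cite{CGH} also mention a related result of Stepr\=ans, which we have not consulted.

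The closest precedent for our proof comes from computability theory. Bienvenu, Day and Hölzl~\cite{BDH} concatenate the Walsh--Hadamard codewords of the initial segments of a real, and show that the real can be recovered from the restriction of this sequence to any set of positive upper density. They bound the number of candidates in suitable blocks by computing the dimension of an annihilator, and assemble the candidates into a tree of bounded width. The use of this code against sets of positive density is due to them, as is the fact that only finitely many candidates remain. Their argument could also be adapted to prove Theorem~\ref{thm:main}.

Our simplification lies in the decoding. We take a maximal family of disjoint translates of a dense set, a classical device familiar from Ruzsa's covering lemma~\cite[Section~2.4]{TV}. When the translations are flips of single binary digits, this reduces the decoding to an equation $x=x\circ g$. No auxiliary tree, block construction or dimension count is needed. The equation also shows directly that $x$ lies in the ground model, so the characterization theorem is not needed either. None of the cited results is used below.

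\section{Halpern--Läuchli ideals}

For $n\in\omega$ let $b(n)$ be the finite set with $n=\sum_{i\in b(n)}2^i$; note that $b(n)\subseteq[0,n)$. Let $\tau_i(n)$ be the number obtained from $n$ by flipping its $i$-th binary digit. The \emph{Walsh--Hadamard code} of $x\in2^\omega$ is the sequence $\widehat x\in2^\omega$ given by
\[
\widehat x(n)=\sum_{i\in b(n)}x(i)\bmod 2.
\]
A flip adds or removes one summand, so
\begin{equation}\label{eq:flip}
\widehat x(\tau_i(n))\equiv\widehat x(n)+x(i)\pmod 2.
\end{equation}

\begin{lemma}\label{lem:main}
For every $A\in\Z^+$ there are a finite set $F\subseteq\omega$ and a map $g\colon\omega\to F$ such that $x=x\circ g$ whenever $A$ reaps $\widehat x$. This applies to all $x\in2^\omega$, in $V$ or in any extension of $V$. In particular, $A$ reaps $\widehat x$ for only finitely many $x$.
\end{lemma}

\begin{proof}
Suppose that $F$ is finite and the sets $\tau_i[A]$, $i\in F$, are pairwise disjoint. Since $\tau_i$ permutes $[0,2^k)$ when $i<k$, we have
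\[
\card F\cdot\card{A\cap[0,2^k)}\leq2^k\qquad\text{for all large }k.
\]
As $A\notin\Z$, the sizes of such sets $F$ are bounded. Fix one of the largest size. Then for every $j\in\omega$ there is $g(j)\in F$ such that $\tau_j[A]$ meets $\tau_{g(j)}[A]$.

Now let $x$ be any real, in $V$ or not, such that $A$ reaps $\widehat x$. Given $j$, take $m,n\in A$ with $\tau_j(m)=\tau_{g(j)}(n)$. By~\eqref{eq:flip},
\[
\widehat x(m)+x(j)\equiv\widehat x(n)+x(g(j))\pmod 2.
\]
Since $\widehat x(m)=\widehat x(n)$, we get $x(j)=x(g(j))$. Thus $x=x\circ g$, and $x$ is determined by $x\rest F$.
\end{proof}

\begin{theorem}[Chodounský--Guzmán--Hrušák~\cite{CGH}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{it:HL} The ideal $\Z$ is not HL.
\item\label{it:ext} Every extension of $V$ with a new real contains a subset of $\omega$ which no member of $\Z^+\cap V$ reaps.
\end{enumerate}
\end{theorem}

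\begin{proof}
(\ref{it:HL}) The value $\widehat x(n)$ depends only on $x\rest n$, so $c(x\rest n)=\widehat x(n)$ defines a coloring of $2^{<\omega}$. If $p\in\mathbf S$ and $c$ is constant on $p\rest A$, then $A$ reaps $\widehat x$ for each of the infinitely many $x\in[p]$. Lemma~\ref{lem:main} gives $A\in\Z$.

(\ref{it:ext}) Let $x\in2^\omega$ be a new real. If some $A\in\Z^+\cap V$ reaped $\widehat x$, then Lemma~\ref{lem:main} would give $F,g\in V$ with $F$ finite and $x=(x\rest F)\circ g$. This would put $x$ in $V$.
\end{proof}

The argument in~\cite{CGH} also handles levels which are monochromatic in varying colors, and so does this one. For $p\in\mathbf S$, the set of $n$ such that $c$ is constant on $p\rest\{n\}$ is the union of two sets, one for each color, and we have shown that both are in $\Z$.

\section{Halpern--Läuchli ultrafilters}

The consequence for ultrafilters appears in~\cite{CGH} under two hypotheses, indestructibility and the Halpern--Läuchli property. They are equivalent by the characterization mentioned in the introduction. To avoid relying on it, we treat each directly.

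\begin{corollary}[\cite{CGH}]\label{cor:preserved}
If an ultrafilter $\U$ is preserved in some extension with a new real, in particular if it is Sacks indestructible, then $\U$ is a $\Z$-ultrafilter.
\end{corollary}

\begin{proof}
Let $X$ be the set given by Theorem~\ref{thm:main}(\ref{it:ext}) and let $f\colon\omega\to\omega$ be in $V$. Some $A\in\U$ reaps $f^{-1}[X]$. Then $f[A]\in V$ reaps $X$, so $f[A]\in\Z$.
\end{proof}

\begin{corollary}[\cite{CGH}]\label{cor:HL}
If an ultrafilter $\U$ is a Halpern--Läuchli family, then $\U$ is a $\Z$-ultrafilter.
\end{corollary}

\begin{proof}
Given $f\colon\omega\to\omega$, fix a strictly increasing $h\geq f$. For $y\subseteq\omega$ let $x_y=h[y]$. Since $b(f(n))\subseteq[0,h(n))$, the value $\widehat{x_y}(f(n))$ depends only on $y\rest n$; let it be the color of $y\rest n$. Take $p\in\mathbf S$ and $A\in\U$ with $p\rest A$ monochromatic. Then $f[A]$ reaps $\widehat{x_y}$ for all $y\in[p]$. The sets $x_y$ are distinct, so $f[A]\in\Z$ by Lemma~\ref{lem:main}.
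\end{proof}

\section{Banach density}

The proof gives more than was stated. Consider the ideal of sets of \emph{Banach density zero},
\[
\Zu=\Bigl\{A\subseteq\omega\Bigm|\lim_{\ell\to\infty}\max_{a\in\omega}\card{A\cap[a,a+\ell)}/\ell=0\Bigr\}\subseteq\Z.
\]

\begin{theorem}\label{thm:banach}
Lemma~\ref{lem:main}, Theorem~\ref{thm:main} and Corollaries~\ref{cor:preserved} and~\ref{cor:HL} hold with $\Zu$ in place of $\Z$.
\end{theorem}

\begin{proof}
Density was used only to bound $\card F$ in Lemma~\ref{lem:main}. Let $F\neq\emptyset$ be finite with the sets $\tau_i[A]$, $i\in F$, pairwise disjoint, and fix $k>\max F$. These $\tau_i$ permute every interval $[a2^k,(a+1)2^k)$, so $A$ has at most $2^k/\card F$ points in each of them. Hence $A$ has at most $\ell/\card F+2^{k+1}$ points in any interval of length $\ell$. If $\card F$ can be arbitrarily large, it follows that $A\in\Zu$.
\end{proof}

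Recall that $\mathcal I\leq_{\mathrm K}\mathcal J$ in the \emph{Katětov order} if some $f\colon\omega\to\omega$ satisfies $f^{-1}[B]\in\mathcal J$ for all $B\in\mathcal I$. Failure of the HL property passes upwards in this order~\cite[Section~3]{CGH}. We close by checking that Theorem~\ref{thm:banach} does not follow from Theorem~\ref{thm:main} in that way.

\begin{proposition}
The ideal $\Zu$ is strictly Katětov below $\Z$.
\end{proposition}

\begin{proof}
The identity witnesses $\Zu\leq_{\mathrm K}\Z$. Suppose that $f$ witnesses $\Z\leq_{\mathrm K}\Zu$. For each $k\geq1$ the set $\{n\mid f(n)<k^3\}$ is in $\Zu$, so it misses some interval $J_k$ of length $k$. Put $B=\bigcup_k f[J_k]$. Then
\[
\card{B\cap[0,n)}\leq\sum_{k^3<n}k\leq n^{2/3},
\]
so $B\in\Z$. But $f^{-1}[B]$ contains arbitrarily long intervals and is therefore not in $\Zu$, a contradiction.
\end{proof}

\end{document}
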